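# Qualitative Liveness of Randomized Replicated Systems with Adversarial Scheduling Is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that qualitative liveness of randomized replicated systems is decidable against adversarial schedulers. In such a system, an unknown number of identical finite-state agents synchronize and toss coins. An adversary who sees the whole history decides who moves next, subject to weak fairness for individual agents or groups of agents. Decision procedures were known for systems without coins, and for schedulers that are themselves random. We prove that the problem is Ackermann-complete for stable termination, and decidable for all $\omega$-regular properties of individual agents. Every true stable termination property has a certificate in Presburger arithmetic. The results rest on a structure theorem: for every system one can compute a Presburger-definable ranking function whose level sets are exactly the maximal end components, for all population sizes at once. Its proof combines Gröbner bases with multi-dimensional energy games. Under strong or finitary fairness, the problem is undecidable.

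**Keywords:** parameterized verification · liveness · randomized algorithms · fairness.

## 1 Introduction

A replicated system is a finite-state program run by arbitrarily many anonymous agents, any of which may synchronize with any other. Population protocols and multithreaded programs with shared variables are typical instances. Blondin, Esparza, Helfrich, Kučera and Meyer [6] showed how to prove that such a system stabilizes almost surely, for every number of agents, when each step is drawn at random. Their *stage graphs* form a sound and complete proof method, and can always be written in Presburger arithmetic.

A random scheduler is a generous assumption. It eventually produces every finite sequence of steps that remains possible, and so it breaks symmetries on behalf of the algorithm. The theory of randomized distributed algorithms asks for more [18, 22]. There, the only randomness lies in the coins tossed by the program. The schedule is chosen by an adversary who knows all past tosses, and whose only obligation is not to neglect an agent forever. Each population is then a Markov decision process (MDP), and the number of fairness constraints grows with the population. The existing parameterized methods for this setting are incomplete. To our knowledge, decidability was unknown even for rendez-vous on a clique.

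We settle this question. Our model allows multiway synchronization with random outcomes, and weak fairness for actions, for agents, and for tuples of agents. We prove the following.

- Almost-sure stable termination against all fair adversaries, for all initial configurations in a Presburger set, is decidable and Ackermann-complete (Theorem 3). For self-stabilization it is elementary.
- Every true stable termination property has a certificate that consists of one invariant and one ranking function, both Presburger-definable (Theorem 2).
- All $\omega$-regular properties of individual agents, such as starvation freedom, are decidable (Theorem 4).
- Replacing weak fairness by strong or finitary fairness makes the problem undecidable (Theorem 7).

Under a random scheduler, runs end in bottom strongly connected components, which the theory of Petri nets describes well. Against an adversary they end in *end components*: regions that the adversary can explore forever, whatever the coins do. The textbook algorithm finds them by repeated pruning, and the number of rounds grows with the population. Our starting point is that sharing an end component is a congruence on configurations, hence finitely generated. This alone gives no algorithm. The main work is to show that the generators have at most doubly exponential size (Theorem 5), and that the components can be ranked in Presburger arithmetic (Theorem 1).

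**Related work.** German and Sistla [17] decided linear-time properties of replicated systems without coins, including under fairness. For random schedulers, decidability goes back to Esparza, Ganty, Leroux and Majumdar [16], and complete certificates to [6]. The latter results use Leroux's theorems on mutual reachability and inductive invariants [24, 25], and so do we. For a single finite MDP, Hart, Sharir and Pnueli [18] characterized fair almost-sure termination by an ordered partition of the states. Our stage functions are a parameterized, definable form of their partition.

For parameterized MDPs, there are methods based on abstraction [3], on patterns of coin tosses [15], and on regular model checking under arbitrary schedulers [29] or finitary fairness [23]. They cover more topologies than ours, and are not decision procedures. Qualitative reachability is decidable in probabilistic reconfigurable broadcast networks [5], a weaker model in which agents can always be imitated by others.

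Games and MDPs over vector addition systems are studied in [1, 2, 7, 20], with objectives that are monotone in the counters. An end component must instead return to the *same* configuration. Moreover, weak fairness and Presburger postconditions can require counters to be small. We therefore apply results on games only to auxiliary systems, inside an induction in the style of Rackoff [33].

## 2 Preliminaries

Multisets over a finite set $Q$ are elements of $\mathbb N^Q$, added and compared componentwise. We write $|C|$ for the size of $C$, and $C|_I$ for its restriction to $I\subseteq Q$. *Ranks* are vectors of $\mathbb Z^m$, compared lexicographically. A set or function is *Presburger* if it is first-order definable from addition and order. Presburger arithmetic has quantifier elimination, and is decidable, in elementary time [32]. A *congruence* on $\mathbb N^Q$ is an equivalence $\approx$ such that $C\approx D$ implies $C+F\approx D+F$ for all $F\in\mathbb N^Q$.

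We use three results on Petri nets.

- **(P1)** Reachability is Ackermann-complete [12, 26, 28]. The upper bound extends to Presburger sets of sources and targets, by gadgets that generate and consume semilinear sets.
- **(P2)** If no marking of a Presburger set $X'$ is reachable from a Presburger set $X$, then some Presburger set contains $X$, is disjoint from $X'$, and is *inductive*, i.e., closed under transitions [24].
- **(P3)** A Presburger formula for mutual reachability is computable in elementary time [27].

### 2.1 Randomized replicated systems

A *randomized replicated system* $\mathcal P=(Q,A)$ of arity $r$ has a set $Q$ of $d$ states and a finite set $A$ of actions. An action $a$ consists of a tuple $(p_1,\dots,p_h)$ of states, with $h\le r$, and a probability distribution on $Q^h$. The tuples of positive probability are its *outcomes*. We write $\mathrm{pre}(a)$ for the multiset of the $p_i$, and $\Delta(a)\subseteq\mathbb Z^Q$ for the set of differences between the multiset of an outcome and $\mathrm{pre}(a)$. Shared variables and leaders are modeled as agents with their own states.

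A *named configuration* is a map $c\colon\{1,\dots,n\}\to Q$. A *named move* $(c,a,v)$ consists of $c$, an action $a$, and a tuple $v$ of distinct agents with $c(v_i)=p_i$ for all $i$. Its *successors* are obtained by replacing the states of these agents by an outcome of $a$.

Forgetting names turns $c$ into a *configuration* $\langle c\rangle\in\mathbb N^Q$. A *move* is a pair $(C,a)$ with $C\ge\mathrm{pre}(a)$, and its successors are the configurations $C+\delta$ for $\delta\in\Delta(a)$. The steps from configurations to successors are those of a Petri net, and preserve size.

To make all runs infinite, we assume an *idle* action with $h=0$. Sections 4–6 do not use this assumption.

### 2.2 Qualitative model checking against adversaries

An *adversary* maps each finite history to a distribution over the named moves available at its last configuration. Together with an initial named configuration, it defines a probability measure on runs.

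A *task* $\tau$ of order $k\le r$ is a set of pairs $(a,t)$, where $t$ is a tuple of $k$ distinct positions of the action $a$. An *instance* of $\tau$ is a pair $(\tau,u)$, where $u$ is a tuple of $k$ distinct agents. A named move $(c,a,v)$ *serves* it if $(v_{t_1},\dots,v_{t_k})=u$ for some $(a,t)\in\tau$. The instance is *available* at $c$ if some named move from $c$ serves it.

Fix a finite set $\mathcal F$ of tasks. A run is *fair* if every instance of every task of $\mathcal F$ is infinitely often served or infinitely often unavailable. An adversary is *fair* if its runs are almost surely fair. The usual notions are special cases:

- The task of order 0 containing all non-idle actions demands only *progress*. This gives the arbitrary schedulers of [29].
- The task of order 1 containing all positions of all actions gives *process fairness* [18].
- A task of order 2 gives the *weak fairness* of population protocols, where every two agents meet infinitely often.

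Following [6], a *stable termination property* $\Pi$ consists of Presburger sets $\mathit{Pre},\mathit{Post}_1,\dots,\mathit{Post}_\ell\subseteq\mathbb N^Q$. We say that $\mathcal P$ *satisfies $\Pi$ under $\mathcal F$* if, from every $c$ with $\langle c\rangle\in\mathit{Pre}$ and for every fair adversary, almost every run satisfies $\Diamond\bigvee_i\Box\,\mathit{Post}_i$.

**Example 1.** Take the states $\mathsf{yes},\mathsf{no}$ and the action
$$a\colon\ \mathsf{yes}\ \mathsf{no}\ \mapsto\ \mathsf{yes}\ \mathsf{yes}\ \mid\ \mathsf{no}\ \mathsf{no},$$
whose two outcomes are decided by a coin. Under progress, every population almost surely reaches a lasting consensus. Now make the two outcomes separate actions. A random scheduler cannot tell the difference, but an adversary can keep three agents in disagreement forever. ◁

### 2.3 End components

The following notions apply to moves, to named moves, and to any other objects that have a source and finitely many successors. A move has an *edge* from its source to each successor. An *end component* is a finite nonempty set of moves whose edges form a strongly connected graph. The union of two end components with a common vertex is again one. Since steps preserve size, every end component of $\mathcal P$ lies in a unique maximal one.

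An end component of named moves is *fair* if, for every task instance, it contains a move serving the instance or a vertex at which the instance is unavailable. It is *bad* if, for every $i$, it has a vertex outside $\mathit{Post}_i$. The next fact is standard; see Appendix A.1.

**Proposition 1.** *$\mathcal P$ violates $\Pi$ under $\mathcal F$ iff some fair and bad maximal end component of named moves is reachable from $\mathit{Pre}$.*

A move $(C,a)$ is *recurrent* if it belongs to an end component. It is *minimal recurrent* if, in addition, no $(C',a)$ with $C'\le C$ and $C'\ne C$ is recurrent. We write $C\sim D$ if $C=D$ or some end component contains both as vertices.

**Lemma 1.**

1. *If $(C,a)$ is recurrent, so is $(C+F,a)$. The relation $\sim$ is the congruence generated by the edges of the minimal recurrent moves.*
2. *Let $E$ be a finite set of moves and $R$ a finite subset of $\sim$. If the edges of $E$ and the pairs of $R$ together form a strongly connected graph, then all moves of $E$ are recurrent.*

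*Proof.* Adding $F$ to all configurations maps end components to end components. Also, $\sim$ is the equivalence generated by the edges of the recurrent moves. This gives (1). For (2), add to $E$ an end component containing $C$ and $D$, for every pair $(C,D)\in R$ with $C\neq D$. The result is an end component. ∎

**Example 2.** In Example 1, no move of $a$ is recurrent. Pruning first removes the moves of $a$ at which some opinion has one supporter, because they may lead to consensus. It then removes those at which some opinion has two supporters, and so on. No number of rounds suffices for all populations. ◁

## 3 Stage functions

The nodes of a stage graph [6] are finitely many inductive sets. Against an adversary we allow infinitely many stages, which need not be inductive, and we describe them by a single function.

**Definition 1 (stage function).** Let $\rho\colon\mathbb N^Q\to\mathbb Z^m$. A move $(C,a)$ is *flat* if all its successors have rank $\rho(C)$, and *descending* if some successor has a smaller rank. We call $\rho$ a *stage function* if every move is flat or descending. Its level sets are its *stages*. It is *exact* if its stages are the classes of $\sim$ and its flat moves are precisely the recurrent moves.

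A descending move may also have successors of larger rank. Nevertheless:

**Proposition 2.** *Every end component lies within one stage, and all its moves are flat.*

*Proof.* Consider the vertices of least rank in the component. Its moves from these vertices cannot be descending, so they are flat. Hence no edge leaves this set of vertices. By strong connectivity, the set contains all vertices. ∎

Our central result is proved in Sections 4–6.

**Theorem 1.** *Every randomized replicated system has an exact Presburger stage function, and one can be computed in elementary time.*

In the rest of this section we derive its consequences.

Fairness refers to names, but each task instance involves at most $r$ of them. Let $\widehat{\mathcal P}$ be the system with states $Q\times\{0,\dots,r\}$, where the second component is a permanent *tag*. It has an action $(a,g)$ for every action $a$ and every assignment $g$ of tags to the positions of $a$. This action behaves like $a$ and keeps the tags. It *serves* a task $\tau$ if some $(a,t)\in\tau$ satisfies $g(t_j)=j$ for all $j$.

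Given $c$ and a tuple $u$ of $k$ distinct agents, let $c^u$ be the configuration of $\widehat{\mathcal P}$ obtained by giving tag $j$ to $u_j$, giving tag 0 to all other agents, and forgetting names. The configurations $c^u$ are the *$k$-taggings* of $\langle c\rangle$. Named moves project in the same way to moves of $\widehat{\mathcal P}$. A named move serves $(\tau,u)$ iff the action of its projection serves $\tau$. The following lemma, proved in Appendix A.2, uses a familiar symmetry argument (cf. [14]).

**Lemma 2.** *A named configuration $c$ lies in an end component iff $c^u$ does. In this case the maximal end component of $c$ projects onto that of $c^u$.*

**Definition 2 (certificate).** Let $\rho$ be a stage function of $\widehat{\mathcal P}$. A stage *starves* a task $\tau$ if each of its configurations enables an action serving $\tau$, but no flat move from the stage uses such an action. A configuration $C$ of $\mathcal P$ is *harmless* if

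1. the stage of the 0-tagging of $C$, with tags erased, is contained in some $\mathit{Post}_i$; or
2. for some $\tau\in\mathcal F$ of order $k$, the stage of some $k$-tagging of $C$ starves $\tau$.

A *Presburger certificate* consists of a Presburger stage function $\rho$ of $\widehat{\mathcal P}$ and an inductive Presburger set that contains $\mathit{Pre}$ and has only harmless members.

**Example 3.** For Example 1, let $\rho$ be the pair formed by the numbers of agents in $\mathsf{yes}$ and in $\mathsf{no}$. Idle moves are flat and all other moves are descending. A stage in which both opinions occur starves the progress task. Every other stage is a consensus. So $\rho$ and the set of all configurations form a certificate. ◁

**Proposition 3.** *If $\langle c\rangle$ is harmless, then the maximal end component of $c$ is not both fair and bad. If $\rho$ is exact, the converse holds too.*

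*Proof.* Let $E$ be that component, which exists because of the idle action. For every $u$, the projection of $E$ is an end component. By Proposition 2, it consists of flat moves within the stage of $c^u$. So in case 1 of Definition 2, $E$ is not bad. In case 2, with tagging $c^u$, the instance $(\tau,u)$ is available throughout $E$ and is never served in $E$, so $E$ is not fair.

If $\rho$ is exact, then by Lemma 2 the projection of $E$ covers the whole stage of $c^u$ and all flat moves from it. So case 1 holds if $E$ is not bad, and case 2 holds if $E$ is not fair. ∎

**Theorem 2.** *$\mathcal P$ satisfies $\Pi$ under $\mathcal F$ iff it has a Presburger certificate. Checking a candidate certificate reduces to deciding a sentence of Presburger arithmetic.*

*Proof.* If a certificate exists, all configurations reachable from $\mathit{Pre}$ are harmless, and Propositions 1 and 3 apply. Conversely, assume the property holds, and let $\rho$ be the function given by Theorem 1 for $\widehat{\mathcal P}$. By the same propositions, all configurations reachable from $\mathit{Pre}$ are harmless. The conditions in Definitions 1 and 2 are first-order, so the harmless configurations form a Presburger set. Now (P2) supplies the inductive set. The last claim also follows from the conditions being first-order. ∎

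**Theorem 3.** *Deciding whether $\mathcal P$ satisfies $\Pi$ under $\mathcal F$ is Ackermann-complete. If $\mathit{Pre}$ is inductive, in particular if it contains all configurations, the problem is decidable in elementary time.*

*Proof.* Compute an exact $\rho$ for $\widehat{\mathcal P}$, and a formula for the configurations that are not harmless. This takes elementary time. By Propositions 1 and 3, the property holds iff none of these configurations is reachable from $\mathit{Pre}$, which we decide by (P1). If $\mathit{Pre}$ is inductive, a test for disjointness suffices. Hardness is shown in Appendix A.2. ∎

The method also covers specifications about individual agents. Fix a number $p\ge0$ of *observed* agents. The *trace* of a run records, for each step, the action, its outcome, the states of the observed agents, and the positions at which they take part.

**Theorem 4.** *Given $\mathcal P$, $\mathcal F$, $\mathit{Pre}$, $p$ and an $\omega$-regular language $L$, it is decidable whether the trace almost surely belongs to $L$ for every initial configuration, every choice of observed agents, and every fair adversary.*

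For instance, with $p=1$ one can decide whether every agent that requests a critical section almost surely enters it. The proof is in Appendix A.2.

## 4 Counter games and shortcuts

To prove Theorem 1 we split $Q$ into a set $I$ of states whose counts we track exactly, and a set $J=Q\setminus I$ of states whose counts we treat as arbitrarily large. This section provides one tool for each part.

### 4.1 Counter games

A *counter game* has a finite set $Y$ of positions, a finite set $J$ of counters, and finitely many *options*. An option has a source $y\in Y$ and a finite nonempty set of *arcs* $(w,y')\in\mathbb Z^J\times Y$. It is either *plain*, in which case it has exactly one arc, or *marked*.

The *unfolding* of the game has vertex set $Y\times\mathbb Z^J$. For each option with source $y$ and each $z\in\mathbb Z^J$, it has a move from $(y,z)$ whose successors are the vertices $(y',z+w)$ given by the arcs. Translations of $\mathbb Z^J$ map moves to moves. The game is *live* if its unfolding has an end component containing a marked move.

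**Lemma 3.** *Let $N$ be the number of positions plus the number of arcs, and let $W\ge1$ bound the absolute values of all weights. Put $\beta=(8NW)^{2(|J|+3)^3}$.*

1. *If the game is live, then some end component with a marked move lies within $Y\times[-\beta,\beta]^J$.*
2. *Otherwise one can compute, in elementary time, a function $f\colon Y\times\mathbb Z^J\to\mathbb Z^m$, affine for each fixed position, such that no plain move increases $f$ and every marked move has a successor of smaller rank.*

The proof uses two results on two-player games on finite graphs with vertex set $V$ and weights in $\{-W,\dots,W\}^D$. We assume that every vertex has an outgoing edge and every cycle contains a vertex of Player 1.

- **(G1)** If Player 1 can force the accumulated weight to stay bounded, then she can force its entries to stay within $\pm(4|V|W)^{2(D+2)^3}$ [20, Lemma 3.1].
- **(G2)** If no initial credit allows Player 1 to keep the accumulated weight nonnegative, then Player 2 has a positional strategy that wins for every initial credit [7, 9].

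It also uses a variant of the zero-cycle decomposition of Kosaraju and Sullivan [21], proved in Appendix A.3.

**Lemma 4.** *For every finite directed multigraph on $Y$ with weights in $\mathbb Z^J$, one can compute in polynomial time a function $f\colon Y\times\mathbb Z^J\to\mathbb Z^m$, affine for each fixed position, such that every edge $(y,w,y')$ satisfies one of the following:*

- *$f(y',z+w)<f(y,z)$ for all $z$; or*
- *$f(y',z+w)=f(y,z)$ for all $z$, and the edge lies on a closed walk of weight zero.*

*Proof of Lemma 3.* We build a two-player game with one extra counter $t$, which enforces that marked options are used; this device is borrowed from [10, 19]. At a position, Player 1 has three kinds of choices:

- She may stay and decrement $t$.
- She may follow a plain option, which adds its weight and decrements $t$.
- She may choose a marked option. Player 2 then picks one of its arcs $(w,y')$, and $w$ is added. This leads to a vertex of Player 1 with a loop that increments $t$ and an exit to $y'$.

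The game has at most $2N$ vertices and dimension $|J|+1$. Every bounded play uses marked options infinitely often, since otherwise $t$ diverges.

Suppose the counter game is live, and fix an end component with a marked move. From any of its vertices, Player 1 can follow a shortest path in the component to the source of a marked move. Such a path uses only plain moves. She then plays the marked move, whose successors all lie in the component, and restores $t$ to zero. Repeating this keeps all counters bounded. By (G1), she has a strategy that keeps them within $\pm\beta$.

Conversely, suppose she has a strategy, from some position $y$, that keeps all counters within $\pm\gamma$. Let $E$ be the set of moves of the unfolding that occur in the plays of this strategy, started at $(y,0)$. Every successor of a move of $E$ is reached in such a play, and that play continues through moves of $E$ to a marked move. Take a bottom strongly connected component of the graph of $E$. The moves of $E$ that start in it form an end component, which contains a marked move and lies within $Y\times[-\gamma,\gamma]^J$. Taking $\gamma=\beta$ proves (1).

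Now suppose the game is not live. By the preceding paragraph, Player 1 cannot enforce any bound from any position. Add an initial vertex at which she chooses the position, and replace every weight $w$, including its entry for $t$, by $(w,-w)$. By (G2), Player 2 can select one arc of each marked option so that no play is bounded.

Consider the graph on $Y$ formed by the selected arcs and the plain arcs. No closed walk of weight zero contains a selected arc. Otherwise Player 1 could repeat that walk forever, restoring $t$ after each selected arc. So Lemma 4 gives the function required in (2). To compute it, we try all selections. ∎

### 4.2 Shortcuts

A path between two configurations with few agents in $I$ may pass through configurations with many. For a congruence, such detours can be avoided at a bounded price.

**Lemma 5.** *Let $\approx$ be a congruence on $\mathbb N^Q$ generated by pairs $(U,V)$ with $|U|=|V|\le B$, where $B\geq1$, and let $I\subseteq Q$. One can compute in elementary time a symmetric set $G\subseteq{\approx}$ of pairs of size at most $W=(2B)^{2^d}$ with the following property. Whenever $C\approx D$, some sequence of steps $U+F\to V+F$ with $(U,V)\in G$ leads from $C$ to $D$, and no configuration on it has more agents in $I$ than both $C$ and $D$.*

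*Proof.* Let $\mathfrak a$ be the ideal of $\mathbb Q[x_q:q\in Q]$ generated by the binomials $x^U-x^V$ of the generating pairs. Then $C\approx D$ iff $x^C-x^D\in\mathfrak a$ [31]. Order monomials first by their total degree in the variables of $I$, and then lexicographically.

The reduced Gröbner basis of $\mathfrak a$ consists of differences of monomials, since Buchberger's algorithm preserves this form. By Dubé's bound [13], which holds for every monomial order, its elements have degree at most $2(B^2/2+B)^{2^{d-1}}\le W$. Let $G$ contain the corresponding pairs and their reversals.

If $C\approx D$, then $x^C$ and $x^D$ reduce to the same monomial. No reduction step increases the degree in the variables of $I$. Concatenate the first reduction with the reversal of the second. ∎

Given $\approx$, $B$ and $I$, we use the set of positions
$$Y=\{y\in\mathbb N^I:\ |y|\le dB+r\},$$
and identify a configuration $C$ with $(C|_I,C|_J)$. For every $y\in Y$ and $(U,V)\in G$ such that $U|_I\le y$ and $y'=y+(V-U)|_I\in Y$, the *shortcut* at $y$ is the plain option with arc $((V-U)|_J,y')$. Shortcuts come in opposite pairs, and their moves in the unfolding have two properties.

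- **(S1)** If $C\approx D$ and $C|_I,D|_I\in Y$, then a path of shortcut moves leads from $C$ to $D$. This is Lemma 5.
- **(S2)** If a shortcut move leads from $C$ to $D$, and all entries of $C|_J$ are at least $W$, then $C\approx D$. Indeed, in this case $C\ge U$.

An *$I$-move* is a pair $(x,a)$ with $x\in\mathbb N^I$ and $x\ge\mathrm{pre}(a)|_I$. A *witness* for it is a recurrent move $(C,a)$ with $C|_I\le x$. We call the $I$-move *recurrent* if it has a witness. By Lemma 1, it then has one with $C|_I=x$.

If $|x|\le dB$, then $x+\delta|_I\in Y$ for all $\delta\in\Delta(a)$. The *arcs of $(x,a)$* are the pairs $(\delta|_J,\ x+\delta|_I)$.

## 5 Computing the recurrent moves

**Theorem 5.** *Let $s=\max\{2,r,|A|\}$. Every minimal recurrent move has at most $s^{2^{O(d^2)}}$ agents. The minimal recurrent moves can be computed in doubly exponential time.*

*Proof.* We define numbers $s=B_{-1}\le B_0\le\dots\le B_d$ such that, whenever $|I|=i$, every recurrent $I$-move has a witness with at most $B_i$ agents. The case $I=Q$ bounds the minimal recurrent moves. They can then be read off the maximal end components of the finite MDP formed by all configurations with at most $B_d$ agents.

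Fix $I$ with $|I|=i$, and let $B=B_{i-1}$.

*Step 1: Finitely many $I$-moves need attention.* Call a recurrent $I$-move *old* if it has a witness with at most $B$ agents, and *new* otherwise. Suppose $(x,a)$ is recurrent and $x(q)\ge B$ for some $q\in I$. By induction, its restriction to $I\setminus\{q\}$ has a witness $(C,a)$ with $|C|\le B$. Then $C(q)\le x(q)$, so $(x,a)$ is old. Hence every new $I$-move satisfies $|x|\le dB$.

*Step 2: A family of games.* Let $\approx$ be the congruence generated by the edges of the recurrent moves with at most $B$ agents. It is contained in $\sim$. Take $W$, $Y$ and the shortcuts from Section 4.2.

For $b\ge W$, call a new $I$-move $(x,a)$ *$b$-settled* if $(C,a)$ is recurrent, where $C|_I=x$ and all entries of $C|_J$ equal $b$. The counter game $\mathcal G_b$ has the following options:

- all shortcuts;
- one plain option for each arc of each $b$-settled new $I$-move;
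- one marked option for each remaining new $I$-move, with all its arcs.

The number of arcs does not depend on $b$. So the same $\beta$ in Lemma 3 works for all these games.

*Step 3: If some new $I$-move is not $b$-settled, then $\mathcal G_b$ is live.* Take an end component $E$ of $\mathcal P$ containing a move whose restriction to $I$ is this $I$-move. Add $B$ agents in every state of $J$ to all configurations of $E$. Every move of $E$ restricts to a recurrent $I$-move, and we call it old or new accordingly. An old move of $E$ now dominates a witness with at most $B$ agents, so its edges belong to $\approx$.

Consider a closed walk that traverses every edge of every move of $E$. Each maximal stretch of old edges starts at a successor of a new move and ends at the source of a new move. Both ends therefore have their $I$-part in $Y$. By (S1), we can replace the stretch by a path of shortcut moves. Each new edge is an edge of a plain or marked move of the unfolding of $\mathcal G_b$.

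We obtain a closed walk in the unfolding. It uses a marked move, and it traverses all edges of every move that it uses. These moves form an end component.

*Step 4: If $\mathcal G_b$ is live, then some new $I$-move that is not $b$-settled is $(b+2\beta)$-settled.* By Lemma 3(1) and a translation, the unfolding has an end component with a marked move in which all counters lie in $[b,b+2\beta]$. Its vertices are configurations of $\mathcal P$. Its marked moves are moves of $\mathcal P$, because $b\ge r$.

Each of its plain moves joins two configurations related by $\sim$. For shortcuts this is (S2). For arcs of $b$-settled $I$-moves it follows from Lemma 1(1). By Lemma 1(2), its marked moves are recurrent in $\mathcal P$. They have at most $b+2\beta$ agents in each state of $J$, which proves the claim.

*Step 5: The bound.* A $b$-settled $I$-move remains settled when $b$ grows, and there are at most $|Y||A|$ new $I$-moves. Starting from $b=W$, Steps 3 and 4 show that all of them are settled for $b=W+2\beta|Y||A|$. So it suffices that $B_i\ge dB+db$.

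We have $|Y|\le(dB+r+1)^d$, $|G|\le(W+1)^{2d}$ and $|\Delta(a)|\le(r+1)^d$. Moreover $d$, $B$, $r$ and $|A|$ are at most $W$, and so are the absolute values of all weights. Hence $N\le W^{O(d)}$ and $\beta\le W^{O(d^4)}$. Since $W=(2B)^{2^d}$, we can take $B_i=B_{i-1}^{\,2^{\kappa d}}$ for an absolute constant $\kappa$. This yields $B_d=s^{2^{\kappa d(d+1)}}$. ∎

**Corollary 1.** *A Presburger formula for $\sim$ is computable in elementary time.*

*Proof.* By Lemma 1(1), $\sim$ is the mutual reachability relation of the Petri net whose transitions are the edges of the minimal recurrent moves and their reversals. Apply (P3). ∎

## 6 Computing a stage function

We now prove Theorem 1. A move can fail to be recurrent because of a shortage of agents in some states. We classify moves by a minimal set $I$ of states that explains the failure, and construct one ranking for each $I$.

Let $B$ be the bound of Theorem 5. Call an $I$-move *critical* if it is not recurrent, but its restriction to every proper subset of $I$ is recurrent.

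**Proposition 4.** *For every $I\subseteq Q$, one can compute in elementary time a Presburger function $\rho_I$ from configurations to ranks such that, for every move $(C,a)$:*

1. *if $(C|_I,a)$ is recurrent, then $(C,a)$ is flat for $\rho_I$;*
2. *if $(C|_I,a)$ is critical, then $(C,a)$ is descending for $\rho_I$.*

*Proof.* Let $(x,a)$ be critical, and suppose $x(q)\ge B$ for some $q\in I$. Its restriction to $I\setminus\{q\}$ has a minimal recurrent move as a witness. This move has at most $B$ agents, so it is also a witness for $(x,a)$, a contradiction. Hence $|x|\le dB$, and the critical $I$-moves can be listed using Theorem 5.

Apply Section 4.2 to the congruence $\sim$, which is generated by pairs of size at most $B$. Consider the counter game with all shortcuts and one marked option for each critical $I$-move, with all its arcs.

This game is not live. Otherwise, translate an end component with a marked move so that all its counters are at least $\max\{W,r\}$. By (S2) and Lemma 1(2), the marked move becomes a recurrent move of $\mathcal P$. It is then a witness for a critical $I$-move, which is impossible.

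Let $f$ be given by Lemma 3(2). Since shortcuts come in opposite pairs, $f$ is constant along shortcut moves.

Write $C\sim_I D$ if $C+F\sim D+F$ for some $F$ supported on $J$. This is an equivalence, and it is Presburger by Corollary 1. Suppose $C\sim_I D$ and $C|_I,D|_I\in Y$. By (S1), a path of shortcut moves leads from $C+F$ to $D+F$. Its translate by $-F$ is a path of shortcut moves from $C$ to $D$, so $f(C)=f(D)$. Therefore the following function is well defined and Presburger:
$$
\rho_I(C)=\begin{cases} f(D) & \text{if } D\sim_I C \text{ for some configuration } D \text{ with } D|_I\in Y,\\ 0 & \text{if there is no such } D.\end{cases}
$$
It is constant on the classes of $\sim_I$.

If $(C|_I,a)$ is recurrent, then $(C+F,a)$ is recurrent for some $F$ supported on $J$. So $C\sim_I C+\delta$ for all $\delta\in\Delta(a)$, which gives (1). If $(C|_I,a)$ is critical, then $C$ and all successors of $(C,a)$ have their $I$-part in $Y$. On these configurations $\rho_I$ equals $f$, and the marked move at $C$ gives (2). ∎

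*Proof of Theorem 1.* List the subsets of $Q$ as $I_1,\dots,I_{2^d}$ in order of nondecreasing size. Let $\mu(C)$ be the lexicographically least member of the $\sim$-class of $C$. Define the Presburger function
$$\rho(C)=\bigl(\rho_{I_1}(C),\ \dots,\ \rho_{I_{2^d}}(C),\ \mu(C)\bigr).$$

If $(C,a)$ is recurrent, so are all its restrictions. By Proposition 4(1) and the definition of $\mu$, the move is flat.

If $(C,a)$ is not recurrent, then it is not recurrent as a $Q$-move either, by Lemma 1(1). Let $I$ be the first set in the list for which $(C|_I,a)$ is not recurrent. This $I$-move is critical. All successors agree with $C$ on the components of $\rho$ that precede $\rho_I$, and some successor has a smaller value of $\rho_I$. So the move is descending.

Thus $\rho$ is a stage function whose flat moves are the recurrent ones. It is constant on each class of $\sim$, because the class is connected by edges of recurrent moves. It separates distinct classes because of $\mu$. Hence it is exact. ∎

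## 7 Limits of the approach

We first show that Theorem 5 cannot be improved substantially. The proofs of this section are in Appendix A.4.

**Theorem 6.** *Deciding whether a given $I$-move of a given system is recurrent is 2EXPTIME-complete.*

In particular, minimal recurrent moves admit no singly exponential bound, since such a bound would put the problem in EXPTIME. For comparison, mutual reachability in Petri nets is EXPSPACE-complete [25].

Any Petri net becomes size-preserving after adding a reservoir state, which we can leave outside $I$. So the same procedure decides whether a marking of a possibly unbounded net with uncontrollable choices lies in a finite end component. Such components are the kind of object sought in quasi-static scheduling [30].

Next we consider two stronger assumptions on the adversary. *Strong fairness* requires that an instance that is available infinitely often is served infinitely often. *Finitary process fairness* [23] requires a number $K$, which may depend on the population and the adversary, such that in every run each agent takes part in one of any $K$ consecutive steps.

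**Theorem 7.** *Almost-sure stable termination is undecidable against strongly fair adversaries, and against finitary process-fair adversaries. Both statements hold for arity 2.*

The first statement is in line with known results on fairness in Petri nets [8]. The second shows that, for cliques, the fairness notion used in the automatic method of [23] gives an undecidable problem, whereas ordinary process fairness gives a decidable one.

## 8 Conclusion and further work

We have shown that the maximal end components of a randomized replicated system, for all population sizes, are described and ordered by one computable Presburger function. This makes almost-sure liveness against weakly fair adaptive adversaries decidable. For stable termination it also gives a complete proof rule, whose premises are sentences of Presburger arithmetic. The complexity remains that of Petri net reachability, and reachability is needed only to determine which end components can be entered.

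We have not implemented the procedure, and its worst-case bounds rule out a direct implementation. A practical tool would search for small stage functions, as [6] does for stage graphs; Theorem 2 guarantees that Presburger arithmetic is a rich enough search space. We leave open the exact complexity of self-stabilization, which we have only shown to be elementary. We also leave open the case of adversaries that cannot observe all coins.

## A Appendix

### A.1 Missing proofs for Section 2

*Proof of Proposition 1.* In a finite MDP, under every adversary, the moves used infinitely often almost surely form an end component [4, Ch. 10]. Its vertices are the configurations visited infinitely often. If the run is fair and violates $\Diamond\bigvee_i\Box\,\mathit{Post}_i$, this component is fair and bad. Both properties pass to larger end components, and so to the maximal one.

Conversely, let $E$ be a reachable, fair and bad end component. The adversary tries to follow a fixed path into $E$. If it succeeds, it then chooses uniformly among the moves of $E$ at the current configuration. Almost surely it uses all moves of $E$ infinitely often, so the run is fair and violates the property. If a coin deviates from the path, the adversary chooses uniformly among all available moves from then on. Almost surely, every instance that is available infinitely often is then served infinitely often. So the adversary is fair, and the property fails with positive probability. ∎

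### A.2 Missing proofs for Section 3

*Proof of Lemma 2.* Every move from $c^u$ is the projection of a named move from $c$. The successors of a named move project onto the successors of its projection. Hence end components project to end components, and paths lift from any preimage of their first vertex.

Let $E$ be the maximal end component of $c^u$, and let $\widetilde E$ be the set of all named moves that project into $E$. We claim that every edge $c_1\to c_2$ of $\widetilde E$ lies on a cycle of $\widetilde E$. Lift a path of $E$ from $c_2^u$ back to $c_1^u$. This gives a path from $c_1$ through $c_2$ to $c_1\circ\pi$, for some permutation $\pi$ of the agents that fixes every $u_j$. The set $\widetilde E$ is invariant under $\pi$. So permuted copies of the path lead on to $c_1\circ\pi^2$, $c_1\circ\pi^3$, and eventually back to $c_1$.

It follows that the moves of $\widetilde E$ whose source is reachable from $c$ in $\widetilde E$ form an end component. Since paths lift, it projects onto $E$. The maximal end component of $c$ therefore projects onto an end component containing $E$, which must be $E$. ∎

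*Proof of hardness in Theorem 3.* Take a Petri net with markings $M_0$ and $M_1$. Add a reservoir state, from which transitions take and to which they return agents, so that they preserve size. Add a control agent that takes part in every transition, and that may at any time move to a state $\mathsf{stop}$ in which only the idle action is possible.

Let $\mathit{Pre}$ consist of $M_0$, the control agent, and any number of agents in the reservoir. Let the only postcondition say that the control agent is not in $\mathsf{stop}$ or the marking is not $M_1$. If $M_1$ is unreachable, the postcondition always holds. Otherwise, the idle move at a reachable stopped configuration with marking $M_1$ forms a bad end component, which is fair for every $\mathcal F$. Hardness follows from (P1). ∎

*Proof of Theorem 4.* Take a deterministic Rabin automaton for the complement of $L$. Give the observed agents permanent labels in their states. Add a monitor agent that takes part in every action, including the idle one. The monitor stores the states of the observed agents and runs the automaton on the trace. The tasks carry over, and never name the position of the monitor. Call the resulting system $\mathcal P_1$. Its initial configurations form a Presburger set.

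As in Proposition 1, the specification fails iff, for some Rabin pair $(\mathit{Fin},\mathit{Inf})$, there is a reachable fair end component in which the monitor avoids $\mathit{Fin}$ and visits $\mathit{Inf}$. Let $\mathcal P_2$ be obtained from $\mathcal P_1$ by deleting the actions in which the monitor starts in $\mathit{Fin}$. Every vertex of an end component is the source of one of its moves. So the end components of $\mathcal P_1$ that avoid $\mathit{Fin}$ are exactly the end components of $\mathcal P_2$, and it suffices to consider the maximal ones.

Compute an exact stage function for $\widehat{\mathcal P}_2$. By Lemma 2 and the argument of Proposition 3, a named configuration $c$ lies in a fair end component of $\mathcal P_2$ iff

- some move from the 0-tagging of $\langle c\rangle$ is flat; and
- for no task $\tau$ of order $k$ does the stage of a $k$-tagging of $\langle c\rangle$ starve $\tau$.

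Here enabledness refers to $\widehat{\mathcal P}_1$, and flat moves refer to $\widehat{\mathcal P}_2$. The configurations that satisfy these conditions and have the monitor in $\mathit{Inf}$ form a computable Presburger set. By (P1), we can decide whether this set is reachable in $\mathcal P_1$. ∎

### A.3 Missing proofs for Section 4

*Proof of Lemma 4.* We use induction on the number of edges. We look for an integer function $f_1$ with one component, affine for each fixed position, that is constant along some edges and drops along all others, with at least one drop. If it exists, we use it as the first component of $f$. We then apply the induction hypothesis to the edges along which $f_1$ is constant.

If some edge joins two different strongly connected components, let $f_1$ number the components in reverse topological order. Otherwise every edge lies within a component. For each component, consider the linear system asking for a circulation that is positive on every edge and has total weight zero.

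If all these systems are solvable, scale the solutions to integers and take Euler tours. Then every edge lies on a closed walk of weight zero, and a constant $f$ suffices.

If the system of some component is unsolvable, Stiemke's lemma gives an integer vector $\lambda$ and integers $\pi(y)$ such that
$$\lambda\cdot w+\pi(y')-\pi(y)\le0$$
for all edges $(y,w,y')$ of that component, with at least one strict inequality. Put $f_1(y,z)=\lambda\cdot z+\pi(y)$ on this component, and $f_1=0$ elsewhere. Each round takes polynomial time by linear programming. ∎

### A.4 Missing proofs for Section 7

*Proof of Theorem 6.* Membership follows from Theorem 5. For hardness we use alternating vector addition systems with states. Their rules change the control state and increment a counter, decrement a positive counter, or fork into two control states with the same counter values. It is 2EXPTIME-hard to decide whether some finite tree of rule applications has root $(q_0,\mathbf 0)$ and all leaves in control state $q_f$ [11]. We may assume that no rule starts in $q_f$.

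We use a control agent, one state per counter, and states $\mathsf{free}$ and $\mathsf{spent}$. Each rule becomes an action of the control agent. Increments take an agent from $\mathsf{free}$, decrements return one, and a fork is an action with two outcomes. In addition, each of these actions moves one agent from $\mathsf{free}$ to $\mathsf{spent}$. In $q_f$, the control agent can return any other agent to $\mathsf{free}$, and can move to a new state $\mathsf{start}$. The action $a$ takes it from $\mathsf{start}$ to $q_0$. Let $I$ contain all states except $\mathsf{free}$, and let $x$ consist of one agent in $\mathsf{start}$.

If a tree exists, take enough free agents. The move of $a$, the moves of the tree, and the moves that return all agents at its leaves and go back to $\mathsf{start}$ form an end component.

Conversely, suppose $(x,a)$ is recurrent, and take an end component containing a move $(C,a)$ with $C|_I=x$. Each of its vertices has a non-idle move in it. Starting at the successor of $(C,a)$, unfold such moves until $q_f$ is reached. Every step spends an agent, so this gives a finite tree of the required form. ∎

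*Proof of Theorem 7.* We adapt the reduction of [6, Theorem 1]. Given a two-counter machine $M$, modify it so that after halting it empties both counters, passes through a label $\mathsf{restart}$, and starts again. A control agent stores the current label. The other agents are in $O_1$ or $O_2$, which represent the counters, or in the reservoir $Z$. Initially all of them are in $Z$. Increments and decrements move an agent between $Z$ and $O_j$.

At a test of counter $j$ with label $l$, the control agent may claim that the counter is zero by moving to a state $\hat l$. The claim is a *cheat* if $O_j$ is occupied. If $l'$ is the label of the zero branch, the actions at $\hat l$ are
$$\hat l\ \mapsto\ \hat l\ \mid\ l' \qquad\text{and}\qquad \hat l\ O_j\ \mapsto\ \mathsf{trap}\ O_j,$$
where the first tosses a fair coin. The control agent never leaves $\mathsf{trap}$. For every pair of a control state and a state of $\{O_1,O_2,Z\}$, other than the pairs $(\hat l,O_j)$ above, we add an action that changes nothing. The postcondition says that the control agent is not at $\mathsf{restart}$. For strong fairness we use a single task of order 0, containing the trap actions.

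Suppose $M$ halts. With enough agents, an adversary can simulate it without cheating, and schedule every other agent in an action that changes nothing between any two simulation steps. This adversary never enables a trap action, so it is strongly fair. It is also finitary process-fair. Almost surely it visits $\mathsf{restart}$ infinitely often, so the property fails.

Conversely, we claim that under either assumption almost every run cheats only finitely often. Under strong fairness, infinitely many cheats would force a trap action, after which no cheat is possible. Under finitary fairness with bound $K$, an agent in $O_j$ must be scheduled within $K$ steps of a cheat. With conditional probability at least $2^{-K}$, all coins tossed in the meantime keep the control agent in $\hat l$, and the trap action is then the only way to schedule that agent. The claim follows.

So if the property fails, some run visits $\mathsf{restart}$ infinitely often and cheats only finitely often. Between two late visits, it faithfully simulates a halting computation of $M$ from empty counters. Hence the property holds iff $M$ does not halt. ∎
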